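\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{{\rm I}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Id}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}
\title[One-sided factorizations of exponential functionals]{All one-sided factorizations of exponential functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patie and Savov proved that the exponential functional of a possibly killed L\'evy process whose positive jumps have a non-increasing density is a product of two independent exponential functionals of processes with one-sided jumps. We characterize the factorizations into exponential functionals, with no assumption on the process and for any finite number of factors. The known identity is one member of a two-parameter family, which contains every factorization into a spectrally negative and a spectrally positive functional. As a consequence we obtain one-sided factorizations for L\'evy measures with no regularity at all: if the positive jumps have an exponential moment and the Brownian part is large enough, then three factors suffice, and two need not. In the other direction, the known identity holds exactly up to a critical killing rate, which is infinite if and only if the assumption of Patie and Savov holds. If the negative jumps have no exponential moment, that assumption is necessary for any one-sided factorization to exist at all killing rates. Some exponential functionals are indecomposable.
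\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a real L\'evy process $\xi$ with $\xi_0=0$ and an independent exponential time $\e_q$ of rate $q\geq0$, where $\e_0=\infty$. The process killed at $\e_q$ has exponent
\begin{equation}\label{eq:lk}
\Psi_q(z)=dz+\frac{\sigma^2}{2}z^2+\int_{\R}\left(e^{zy}-1-zy\Id{|y|<1}\right)\Pi(dy)-q,\qquad z\in i\R.
\end{equation}
For real $z$ the same formula defines $\Psi_q(z)\in(-\infty,\infty]$. Let $\Nc$ be the set of exponents \eqref{eq:lk} for which $q>0$ or $\xi$ drifts to $-\infty$. These are the exponents whose exponential functional
\[
\I_{\Psi_q}=\int_0^{\e_q}e^{\xi_t}dt
\]
is finite. Surveys of this variable and its applications are \cite{BY,MS}. We call an exponent, and its exponential functional, \emph{one-sided} if the process has no positive jumps or no negative jumps. One-sided functionals are the best understood ones, so it is useful to know when $\I_{\Psi_q}$ can be built from them.

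Pardo, Patie and Savov \cite{PPS} found that, under a monotonicity assumption, $\I_{\Psi_0}$ is the product of the functional of the descending ladder height process and an independent functional of a spectrally positive process. Patie and Savov \cite{PS12} extended this to killed processes and to infinite mean. They later computed the Mellin transform of $\I_{\Psi_q}$ in full generality and showed that the descending factor can always be split off \cite{PS13,PS18}; see \cite{AR} for a refinement with three terms. The remaining factor need not be an exponential functional, as the example of Chhaibi \cite{Ch} illustrates, and \cite[Corollary 2.2]{PS13} gives a necessary and sufficient condition for it to be one. These results concern one decomposition, whose factors are prescribed in advance. Here we leave the factors and their number free, and we determine when a one-sided factorization exists. The class obtained is strictly larger than the known one. We also show that the monotonicity assumption of \cite{PS12} is the exact condition for the original identity to hold at every killing rate.

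The statements need some notation. Let $\B$ be the set of non-zero Bernstein functions
\begin{equation}\label{eq:bf}
\theta(s)=k+\delta s+\int_0^\infty(1-e^{-sy})\nu(dy),\qquad \Re s\geq0.
\end{equation}
For $\Psi_q\in\Nc$, the Laplace exponents $\phi_\pm\in\B$ of the ascending and descending ladder height processes of the killed process satisfy $\phi_+(0)>0$. We normalize them so that the Wiener--Hopf factorization \cite[Chapter VI]{Be} reads
\begin{equation}\label{eq:wh}
\Psi_q(z)=-\phi_+(-z)\phi_-(z),\qquad z\in i\R.
\end{equation}
We call $(\phi_+,\phi_-)$ the ladder pair of $\Psi_q$; it may be replaced by $(c\phi_+,c^{-1}\phi_-)$ for any $c>0$. The drifts and L\'evy measures of $\phi_\pm$ are denoted by $\delta_\pm$ and $\mu_\pm$. On $(0,\infty)$ we put $\Pi_\pm(dy)=\Pi(\pm dy)$, and a bar over a measure denotes its right tail. The sign $\times$ is used for products of independent variables.

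Let $\Ph$ be the set of positive measures on $(0,\infty)$ with a non-increasing density, the zero measure included. The factorization in \cite[Theorem 1.1]{PS12} is
\begin{equation}\label{eq:old}
\I_{\Psi_q}\eqd\I_{-\phi_-}\times\I_{\psi},\qquad\text{where }\psi(z)=-z\phi_+(-z).
\end{equation}
It is proved there when $\Pi_+\in\Ph$, which is called condition \textbf{P+}, and when both $\mu_\pm\in\Ph$. The criterion of \cite{PS13} amounts to $\mu_+\in\Ph$.

We enlarge $\Ph$ as follows. For $0\leq b<\infty$ let
\[
\Ph_b=\{\nu;\ e^{-by}\nu(dy)\in\Ph\},\qquad \ell_b(s)=s+b.
\]
Let $\Ph_\infty$ consist of all positive measures and put $\ell_\infty\equiv1$. Write $\B_b$ for the set of $\theta\in\B$ with L\'evy measure in $\Ph_b$. These classes increase with $b$. The negative jumps will enter through the number
\[
b_q=\sup\{b\geq0;\ \Psi_q(-b)\leq0\}\in[0,\infty].
\]
A pair $(a,b)\in(0,\infty]\times[0,\infty]$ is called \emph{admissible} if
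\[
b\leq b_q\qquad\text{and}\qquad \phi_+/\ell_a\in\B_b.
\]
To such a pair we attach the functions
\[
\psi^-_{a,b}(z)=-\frac{\ell_a(-z)}{\ell_b(z)}\,z\phi_-(z),\qquad
\psi^+_{a,b}(z)=-\frac{\ell_b(z)}{\ell_a(-z)}\,\phi_+(-z).
\]
Finally, we say that $\I_{\Psi_q}$ \emph{splits} if it has the law of a finite product of independent one-sided exponential functionals.

\begin{theorem}\label{thm}
Let $\Psi_q\in\Nc$.
\begin{enumerate}
\item For any $n\geq1$ and $\psi_1,\dots,\psi_n\in\Nc$, we have $\I_{\Psi_q}\eqd\I_{\psi_1}\times\dots\times\I_{\psi_n}$ if and only if
\[
\psi_1(z)\cdots\psi_n(z)=(-z)^{n-1}\Psi_q(z),\qquad z\in i\R.
\]
\item If $(a,b)$ is admissible, then $\psi^\pm_{a,b}\in\Nc$, the exponent $\psi^-_{a,b}$ has no positive jumps, $\psi^+_{a,b}$ has no negative jumps, and
\begin{equation}\label{eq:new}
\I_{\Psi_q}\eqd\I_{\psi^-_{a,b}}\times\I_{\psi^+_{a,b}}.
\end{equation}
Conversely, suppose that $\I_{\Psi_q}\eqd\I_{\psi^-}\times\I_{\psi^+}$, where $\psi^-\in\Nc$ has no positive jumps and $\psi^+\in\Nc$ has no negative jumps. Then $(\psi^-,\psi^+)=(c\psi^-_{a,b},c^{-1}\psi^+_{a,b})$ for an admissible pair $(a,b)$ and some $c>0$.
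\item $\I_{\Psi_q}$ splits if and only if, for some $n\geq0$ and $b\leq b_q$,
\begin{equation}\label{eq:split}
\phi_+=\theta_0\theta_1\cdots\theta_n\qquad\text{with }\theta_0\in\B_{b}\text{ and }\theta_1,\dots,\theta_n\in\B_0.
\end{equation}
In that case $\I_{\Psi_q}\eqd\I_{\psi^-_{\infty,b}}\times\I_{\psi_0}\times\dots\times\I_{\psi_n}$, where $\psi_0(z)=-\ell_b(z)\theta_0(-z)$ and $\psi_i(z)=-z\theta_i(-z)$ for $i\geq1$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The identity \eqref{eq:old} is the case $(a,b)=(\infty,0)$ of \eqref{eq:new}. This pair is admissible exactly when $\mu_+\in\Ph$, which is what we mean below by saying that \eqref{eq:old} holds. For $a,b<\infty$, Lemma \ref{lem:div} turns the condition $\phi_+/\ell_a\in\B_b$ into an upper bound on $\mu_+$, with no monotonicity requirement.
\item The map $\phi_-\mapsto s\phi_-(s)/(s+b)$ is a shifted form of the transform of Chazal, Kyprianou and Patie \cite{CKP}. Its case $b=1$ is used in \cite{PS12} to extract a uniform factor from $\I_{-\phi_-}$.
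\item With an extra standard exponential factor, no assumption is needed: Proposition \ref{prop:prod} gives $\e_1\times\I_{\Psi_q}\eqd\I_{-\phi_-}\times\I_{-\phi_+(-\,\cdot)}$ for all $\Psi_q\in\Nc$. This can also be read off from \cite{PS18}.
\end{enumerate}
\end{remark}

Section \ref{sec:thm} contains the proof of the theorem. We turn to conditions that can be checked on the characteristics of $\xi$, beginning with sufficient ones. The first of them reduces to \textbf{P+} when $b=0$. The others allow $\Pi_+$ to be singular.

\begin{corollary}\label{cor:yes}
Let $\Psi_q\in\Nc$.
\begin{enumerate}[(i)]
\item If $\Pi_+\in\Ph_b$ and $\Psi_q(-b)\leq0$ for some $b\in[0,\infty)$, then \eqref{eq:new} holds with the pair $(\infty,b)$.
\item Assume that $\sigma>0$ and $\Psi_q(\gamma)=0$ for some $\gamma>0$. If, for some $a\in(\gamma,\infty)$,
\[
\int_0^\infty e^{ay}\Pi(dy)\leq\frac{\sigma^2}{2}a(a-\gamma),
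\]
then \eqref{eq:new} holds with the pair $(a,0)$.
\item Assume that $\sigma>0$ and $\Psi_q(\gamma)=0$ for some $\gamma>0$. If
\[
24\pi\int_0^\infty y^2e^{\gamma y}\Pi(dy)\leq\sigma^2,
\]
then $\I_{\Psi_q}\eqd\I_{-\phi_-}\times\I_{\psi_1}\times\I_{\psi_2}$, where $\psi_1,\psi_2\in\Nc$ are unkilled and have no negative jumps.
\item Fix $q,d$ and $\Pi$, with $\int_1^\infty e^{\varepsilon y}\Pi(dy)<\infty$ for some $\varepsilon>0$. Then (iii) applies for all large $\sigma$. If $\Pi_+$ is finite, then (ii) also applies for all large $\sigma$.
\end{enumerate}
\end{corollary}

The next result gives necessary conditions. In it the process $\xi$ is fixed and the killing rate varies.

\begin{corollary}\label{cor:no}
Let $\xi$ be a L\'evy process and put $\beta=\sup\{b\geq0;\ \E[e^{-b\xi_1}]<\infty\}$.
\begin{enumerate}[(i)]
\item There is $q_*\in[0,\infty]$ such that, for $q>0$, the identity \eqref{eq:old} holds if and only if $q\leq q_*$. Moreover, $q_*=\infty$ if and only if $\Pi_+\in\Ph$.
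\item If $\Pi_+\notin\Ph$, then, for all large $q$, $\I_{\Psi_q}$ is not a finite product of independent one-sided functionals in which every factor with positive jumps is unkilled.
\item If $\beta<\infty$ and $\Pi_+\notin\Ph_\beta$, then, for all large $q$, $\I_{\Psi_q}$ does not split.
\item Assume that $\Pi_-\neq0$ and that $\Pi_+$ is not absolutely continuous. Then there are arbitrarily large $q$ for which $\I_{\Psi_q}$ does not split. If $\xi$ is also compound Poisson, then $\I_{\Psi_q}$ splits for no $q$.
\item Assume that $\xi$ is a compound Poisson process on a lattice $\tau\mathbb{Z}$ which drifts to $-\infty$. If $\I_{\Psi_0}\eqd\I_{\psi_1}\times\I_{\psi_2}$ with arbitrary $\psi_1,\psi_2\in\Nc$, then one of the factors is constant.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Suppose that $\beta<\infty$ and $\E[e^{-\beta\xi_1}]<\infty$. By Corollaries \ref{cor:yes}(i) and \ref{cor:no}(iii), $\I_{\Psi_q}$ splits for all large $q$ if and only if $\Pi_+\in\Ph_\beta$, and then two factors suffice. In particular, when $\beta=0$, it splits for every $q>0$ if and only if \textbf{P+} holds.
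\item Items (iv) and (v) show that no choice of factors gives a version of \eqref{eq:old} valid for all L\'evy processes.
\item Theorem \ref{thm} covers every case, but its criterion involves $\phi_+$. A criterion in terms of $\Pi$ alone, for large $q$, is obtained here only in the setting of item (1) of this remark. The constant $24\pi$ has not been optimized.
\end{enumerate}
\end{remark}

The corollaries are proved in Section \ref{sec:cor}. The examples at the end of that section show that the new factorizations occur where \eqref{eq:old} fails, that three factors may be needed, and that $q_*$ can take any value.

\section{Proof of Theorem \ref{thm}}\label{sec:thm}

\subsection{Products of exponential functionals}
For $\theta\in\B$, the Bernstein-gamma function of \cite{PS18} is
\begin{equation}\label{eq:W}
W_\theta(z)=\lim_{m\to\infty}\frac{\theta(m)^z}{\theta(z)}\prod_{j=1}^m\frac{\theta(j)}{\theta(j+z)},\qquad\Re z>0.
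\end{equation}
It is holomorphic and zero-free, and $W_\theta(z+1)=\theta(z)W_\theta(z)$. For a constant $c>0$ we have $W_c(z)=c^{z-1}$. We use \cite[Theorem 2.4]{PS18}, which in our sign convention states that, for every $\Psi\in\Nc$ with ladder pair $(\phi_+,\phi_-)$,
\begin{equation}\label{eq:mellin}
\E[\I_\Psi^{z}]=\phi_+(0)\,\Gamma(z+1)\frac{W_{\phi_+}(-z)}{W_{\phi_-}(z+1)},\qquad-1<\Re z<0.
\end{equation}

Our first lemma is a uniqueness statement for products of Wiener--Hopf factors. For a single factor it is classical when there is killing, and the unkilled case is settled in \cite{DSTW}.

\begin{lemma}\label{lem:liou}
Let each of $A_\pm,B_\pm$ be a product of $n$ elements of $\B$, with $A_+(0)B_+(0)>0$. If $A_+(-z)A_-(z)=B_+(-z)B_-(z)$ on $i\R$, then $B_+=cA_+$ and $A_-=cB_-$ for some $c>0$.
\end{lemma}

\begin{proof}
On $\Re z\geq0$, every $\theta\in\B$ satisfies
\begin{equation}\label{eq:bounds}
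\theta(1)(1\wedge\Re z)\leq\theta(\Re z)\leq\Re\theta(z)\leq|\theta(z)|\leq C(1+|z|).
\end{equation}
If $\theta(it)=0$ with $t\neq0$, then $k=\delta=0$ in \eqref{eq:bf} and $\nu\neq0$ is carried by $(2\pi/t)\mathbb{Z}$. Hence the zeros of $B_-$ form a closed discrete set $Z\subset i\R$.

Put $F(z)=B_+(-z)/A_+(-z)$ for $\Re z\leq0$, and $F(z)=A_-(z)/B_-(z)$ for $\Re z\geq0$, $z\notin Z$. The definitions agree on $i\R\setminus Z$, so $F$ is holomorphic off $Z$ by Morera's theorem. It has no zeros, and \eqref{eq:bounds} gives
\[
|F(z)|\leq C(1+|z|)^{2n}|\Re z|^{-n},\qquad z\notin i\R.
\]
For real $x$ and $\rho>0$, Jensen's formula for $w^2+2xw/\rho+1$ shows that the mean of $\log|x+\rho\cos t|$ over a period is at least $\log(\rho/2)$. Averaging $\log|F|$ over a circle, we find that
\begin{equation}\label{eq:F}
|F(z)|\leq C(2+|z|)^{2n}(2/\rho)^n
\end{equation}
whenever $\rho\leq1$ and $F$ is holomorphic near the closed disc of centre $z$ and radius $\rho$. So the points of $Z$ are at worst poles. At each of them $F$ has a finite non-zero limit from the left, and thus $F$ is entire and zero-free. By \eqref{eq:F} with $\rho=1$ it is a polynomial, hence a constant.
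\end{proof}

\begin{proposition}\label{prop:prod}
Let $\psi_1,\dots,\psi_n,\chi_1,\dots,\chi_n\in\Nc$. Let $A_\pm$ be the products of the ascending and of the descending ladder exponents of the $\psi_i$, and define $B_\pm$ in the same way from the $\chi_i$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\I_{\psi_1}\times\dots\times\I_{\psi_n}\eqd\I_{\chi_1}\times\dots\times\I_{\chi_n}$.
\item $\psi_1\cdots\psi_n=\chi_1\cdots\chi_n$ on $i\R$.
\item $B_+=cA_+$ and $A_-=cB_-$ for some $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Psi\in\Nc$ and $z\in i\R\setminus\{0\}$. From \eqref{eq:mellin} and the recurrence for $W_{\phi_\pm}$, as $\varepsilon\downarrow0$,
\begin{align*}
\E[\I_\Psi^{z-\varepsilon}]&\to\frac{\phi_+(0)\Gamma(z+1)W_{\phi_+}(1-z)}{\phi_+(-z)W_{\phi_-}(z+1)}\neq0,\\
\E[\I_\Psi^{z-1+\varepsilon}]&\to\frac{\phi_+(0)\Gamma(z)\phi_-(z)W_{\phi_+}(1-z)}{W_{\phi_-}(z+1)}.
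\end{align*}
The second limit divided by the first is $-\Psi(z)/z$. Moments multiply under independent products, so (a) implies (b). Lemma \ref{lem:liou} shows that (b) implies (c). To deduce (a) from (c), renormalize one ladder pair so that $c=1$. By \eqref{eq:W}, a product $W_{\theta_1}\cdots W_{\theta_n}$ depends only on the function $\theta_1\cdots\theta_n$. By \eqref{eq:mellin}, the two sides of (a) then have the same Mellin transform on a strip.
\end{proof}

The exponent $-z$ belongs to $\Nc$, its functional equals $1$, and its ladder pair is $(\ell_\infty,\ell_0)$. Taking $\chi_1=\Psi_q$ and $\chi_2(z)=\dots=\chi_n(z)=-z$ proves item (1) of the theorem. It also shows that, when $\I_{\Psi_q}\eqd\I_{\psi_1}\times\dots\times\I_{\psi_n}$, the ladder pairs $(\theta_i^+,\theta_i^-)$ of the $\psi_i$ satisfy, for some $c>0$,
\begin{equation}\label{eq:ladders}
\phi_+=c\prod_{i=1}^n\theta_i^+,\qquad s^{n-1}\phi_-(s)=c^{-1}\prod_{i=1}^n\theta_i^-(s).
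\end{equation}

\subsection{Ladder measures and one-sided exponents}
Consider functions $f(x)=\int e^{itx}g(t)dt$ with $(1+|t|)^jg(t)$ integrable for all $j$. They include $C_c^\infty(\R)$. For a continuous function $p$ of polynomial growth on $i\R$, put $\langle p,f\rangle=\int p(it)g(t)dt$. A hat denotes the Laplace transform. Fubini's theorem gives three rules.
\begin{itemize}
\item If $p$ is of the form \eqref{eq:lk} and $f$ vanishes near $0$, then $\langle p,f\rangle$ is the integral of $f$ against the L\'evy measure of $p$.
\item $\langle zp(z),f\rangle=\langle p,f'\rangle$.
\item If $U$ is a finite measure on $[0,\infty)$, then $\langle p\widehat U,f\rangle=\langle p,\int f(\cdot-r)U(dr)\rangle$.
\end{itemize}
By a \emph{test function} we mean a non-negative $f\in C_c^\infty(0,\infty)$. Since $(e^{by}f)'=e^{by}(f'+bf)$, a positive Radon measure $\nu$ on $(0,\infty)$ satisfies, for $b<\infty$,
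\begin{equation}\label{eq:test}
\nu\in\Ph_b\iff\int(f'+bf)d\nu\geq0\ \text{ for all test functions }f.
\end{equation}

Let $U_\pm$ be the potential measures of the ladder height processes, so that $\widehat U_\pm=1/\phi_\pm$. For $c>0$ define $\phi_\pm(-c)\in[-\infty,\infty)$ by the integral formula \eqref{eq:bf}. The first identity below is due to Vigon \cite{V}; killed versions are in \cite{PS12,PS18}. We include a proof that covers all the cases we need.

\begin{lemma}\label{lem:vig}
For Borel sets $A\subset(0,\infty)$ and for $c>0$,
\begin{align}
\mu_\pm(A)&=\int_{[0,\infty)}\Pi_\pm(A+r)U_\mp(dr),\label{eq:vig}\\
\Psi_q(\pm c)&=-\phi_\pm(-c)\phi_\mp(c).\label{eq:ext}
\end{align}
Moreover, $\Pi_\pm=0$ if and only if $\mu_\pm=0$.
\end{lemma}

\begin{proof}
We treat the upper signs; the argument is symmetric. For $\varepsilon>0$ let $U^\varepsilon$ be the finite measure with Laplace transform $1/(\phi_-+\varepsilon)$. By \eqref{eq:wh},
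\[
-\phi_+(-z)=\big(\Psi_q(z)-\varepsilon\phi_+(-z)\big)\widehat{U^\varepsilon}(z).
\]
Pairing with a test function $f$ gives $\int fd\mu_+=\int F^\varepsilon d(\Pi_++\varepsilon\mu_+)$, where $F^\varepsilon(x)=\int f(x-r)U^\varepsilon(dr)$. As $\varepsilon\downarrow0$, $F^\varepsilon$ increases to $\int f(\cdot-r)U_-(dr)$. This function vanishes near $0$ and is bounded, because $U_-([x,x+1])\leq U_-([0,1])<\infty$. This proves \eqref{eq:vig}. The last claim follows, since $U_-$ charges every neighbourhood of $0$.

By \eqref{eq:vig},
\[
\int_{(1,\infty)}e^{cy}\mu_+(dy)=\int_{(1,\infty)}e^{cx}\int_{[0,x-1)}e^{-cr}U_-(dr)\,\Pi_+(dx).
\]
The inner integral increases to $1/\phi_-(c)\in(0,\infty)$ as $x\to\infty$. So the two sides of \eqref{eq:ext} are infinite together. When they are finite, \eqref{eq:wh} extends to $0\leq\Re z\leq c$ by analytic continuation.
\end{proof}

The next lemma is a special case of Vigon's theory of friendship \cite{Vth}.

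\begin{lemma}\label{lem:one}
Let $\theta\in\B$ and $b\in[0,\infty]$. The function $-\ell_b(z)\theta(-z)$ is of the form \eqref{eq:lk} if and only if $\theta\in\B_b$. In that case:
\begin{enumerate}[(a)]
\item it has no negative jumps, and it belongs to $\Nc$ if $\theta(0)>0$;
\item the reflected exponent $-\ell_b(-z)\theta(z)$ has no positive jumps, and it belongs to $\Nc$ if $b>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $b=\infty$ is clear, so let $b<\infty$ and write $\theta$ as in \eqref{eq:bf}. For a test function $f$ we have $\langle-(z+b)\theta(-z),f\rangle=\int(f'+bf)d\nu$. Necessity therefore follows from \eqref{eq:test}.

Conversely, let $\nu(dy)=v(y)dy\in\Ph_b$. Then $v+b\overline\nu$ is non-increasing, tends to $0$ at infinity, and is integrable against $y\,dy$ on $(0,1)$. Hence it is a.e.\ the tail of a L\'evy measure $\Lambda$ on $(0,\infty)$. With $s=-z$ and a suitable real $d'$,
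\begin{align*}
(s-b)\theta(s)&=\delta s^2+(k-b\delta)s-bk+s\int_0^\infty\big((1-e^{-sy})v(y)-be^{-sy}\overline\nu(y)\big)dy\\
&=\delta s^2+d's-bk+s\int_0^\infty\big(\Id{y<1}-e^{-sy}\big)\overline\Lambda(y)dy\\
&=\delta s^2+d's-bk+\int_0^\infty\big(e^{-sy}-1+s(y\wedge1)\big)\Lambda(dy).
\end{align*}
This is an exponent without negative jumps. If $k=\theta(0)>0$, the process is killed when $b>0$ and has mean $-k$ when $b=0$, which gives (a). The Laplace exponent of the reflected process is negative on $(0,b)$. So, if $b>0$, that process is killed or drifts to $-\infty$.
\end{proof}

It remains to understand division by $\ell_c$. For $\theta$ as in \eqref{eq:bf} and $0<c<\infty$, put
\begin{equation}\label{eq:fc}
f_c(y)=e^{-cy}\Big(c\delta-k+\int_0^\infty\big(e^{cx}\Id{x\leq y}-1\big)\nu(dx)\Big),\qquad y>0.
\end{equation}

\begin{lemma}\label{lem:div}
The function $f_c$ is integrable, $f_c'=\nu-cf_c$ in the sense of distributions, and
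\begin{equation}\label{eq:div}
\frac{\theta(s)}{s+c}=\delta-\widehat f_c(s).
\end{equation}
\begin{enumerate}[(a)]
\item For $b<\infty$, we have $\theta/\ell_c\in\B_b$ if and only if $\nu(dy)\leq(b+c)f_c(y)dy$.
\item $\theta/\ell_c$ is completely monotone if and only if $\theta(-c)\geq0$. In that case
\begin{equation}\label{eq:fc2}
-f_c(y)=e^{-cy}\theta(-c)+\int_{(y,\infty)}e^{c(x-y)}\nu(dx),
\end{equation}
and $s\theta(s)/(s+c)$ belongs to $\B$, with L\'evy measure $\nu(dy)-cf_c(y)dy$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $y\mapsto e^{-cy}(1-e^{cx}\Id{x\leq y})$ has $L^1$ norm $2(1-e^{-cx})/c$ and Laplace transform $(1-e^{-sx})/(s+c)$. Integrating against $\nu$ gives the integrability and \eqref{eq:div}. The formula for $f_c'$ is immediate.

By \eqref{eq:div}, $\theta/\ell_c\in\B$ if and only if $f_c\geq0$, and its L\'evy measure is then $f_c(y)dy$. This measure is in $\Ph_b$ if and only if $f_c'\leq bf_c$. This gives (a).

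Similarly, $\theta/\ell_c$ is completely monotone if and only if $f_c\leq0$. As $y\to\infty$, $e^{cy}f_c(y)$ increases to $-\theta(-c)$, which gives the criterion in (b) and \eqref{eq:fc2}. Finally, $s\theta(s)/(s+c)=\theta(s)-c\delta+c\widehat f_c(s)$, and this function vanishes at $0$.
\end{proof}

\begin{lemma}\label{lem:b}
For $b\in[0,\infty]$, the following are equivalent: $b\leq b_q$; $\phi_-/\ell_b$ is completely monotone; $s\phi_-(s)/\ell_b(s)\in\B$. If they hold and $\phi_+/\ell_a\in\B$ for some $a\in(0,\infty]$, then $s\phi_-(s)/\ell_b(s)\in\B_a$.
\end{lemma}

\begin{proof}
The map $b\mapsto\phi_-(-b)$ is non-increasing and left-continuous. So \eqref{eq:ext} shows that a finite $b$ satisfies $b\leq b_q$ if and only if $\phi_-(-b)\geq0$. Recall also that $\theta(s)/s$ is completely monotone for every $\theta\in\B$. For $0<b<\infty$ the equivalence now follows from Lemma \ref{lem:div}(b). For $b=0$ all three statements are true. For $b=\infty$ each of them says that $\phi_-$ is constant.

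In the last claim we may assume that $a,b<\infty$, the other cases being trivial. Let $V$ be the potential measure of $\phi_+/\ell_a$. Then $U_+$ is the convolution of $V$ with $e^{-ar}dr$. By \eqref{eq:vig}, $\mu_-$ has the density
\[
m_-(y)=e^{ay}\iint e^{-a(x-r)}\Id{x-r>y}V(dr)\Pi_-(dx),
\]
so $\mu_-\in\Ph_a$. This settles the case $b=0$. For $b>0$, Lemma \ref{lem:div}(b) shows that the L\'evy density of $s\phi_-(s)/(s+b)$ is
\[
m_-(y)+be^{-by}\phi_-(-b)+b\int_0^\infty e^{br}m_-(y+r)dr.
\]
Each term becomes non-increasing after multiplication by $e^{-ay}$.
\end{proof}

\subsection{End of the proof}\label{sec:end}
Let $(a,b)$ be admissible. Lemma \ref{lem:one}(a) applies to $\psi^+_{a,b}$, with $\theta=\phi_+/\ell_a\in\B_b$. By Lemma \ref{lem:b}, $s\phi_-(s)/\ell_b(s)\in\B_a$, so Lemma \ref{lem:one}(b) applies to $\psi^-_{a,b}$. Since $\psi^-_{a,b}(z)\psi^+_{a,b}(z)=-z\Psi_q(z)$, item (1) gives \eqref{eq:new}.

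For the converse, Lemma \ref{lem:vig} shows that $\psi^-$ and $\psi^+$ have ladder pairs of the form $(\ell_a,\theta^-)$ and $(\theta^+,\ell_b)$, with $a\in(0,\infty]$ and $b\in[0,\infty]$. By \eqref{eq:ladders},
\[
\theta^+=c^{-1}\phi_+/\ell_a,\qquad\theta^-(s)=c\,s\phi_-(s)/\ell_b(s).
\]
Thus $(\psi^-,\psi^+)=(c\psi^-_{a,b},c^{-1}\psi^+_{a,b})$. Lemma \ref{lem:one} gives $\theta^+\in\B_b$, and Lemma \ref{lem:b} gives $b\leq b_q$. Item (2) is proved.

Now assume \eqref{eq:split}. By Lemmas \ref{lem:one} and \ref{lem:b}, the functions $\psi^-_{\infty,b},\psi_0,\dots,\psi_n$ are one-sided elements of $\Nc$. Their product is $(-z)^{n+1}\Psi_q(z)$, so item (1) gives the stated factorization.

Conversely, let $\I_{\Psi_q}\eqd\I_{\psi_1}\times\dots\times\I_{\psi_n}$ with one-sided factors. From \eqref{eq:ladders}, for each $i$,
\begin{equation}\label{eq:quot}
\frac{\phi_-(s)}{\theta_i^-(s)}=c^{-1}\prod_{j\neq i}\frac{\theta_j^-(s)}{s},
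\end{equation}
and this is completely monotone. If $\psi_i$ has no positive jumps, then $\theta_i^+$ is affine and lies in $\B_0$. Otherwise we may take $\theta_i^-=\ell_{b(i)}$ for some $b(i)\in[0,\infty]$. Then $\theta_i^+\in\B_{b(i)}$ by Lemma \ref{lem:one}, and $b(i)\leq b_q$ by \eqref{eq:quot} and Lemma \ref{lem:b}. Moreover, $b(i)=0$ unless $\psi_i$ is killed. Hence
\begin{equation}\label{eq:unkilled}
\theta_i^+\in\B_0\quad\text{unless $\psi_i$ is killed and has positive jumps.}
\end{equation}
At most one factor is killed. Indeed, suppose that $\theta_i^-(0)\theta_j^-(0)>0$ with $i\neq j$. As $s\downarrow0$, the left side of \eqref{eq:quot} stays bounded, whereas the right side tends to infinity because $\theta(s)/s\geq\theta(1)$ for $\theta\in\B$ and $s\leq1$. So the first identity in \eqref{eq:ladders} is of the form \eqref{eq:split}, and the theorem is proved.\qed

\section{Proof of the corollaries and some examples}\label{sec:cor}

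\subsection{Proof of Corollary \ref{cor:yes}}
For (i), let $p$ be a density of $\Pi_+$ with $e^{-by}p(y)$ non-increasing. By \eqref{eq:vig}, $\mu_+$ has the density $\int p(y+r)U_-(dr)$, so $\mu_+\in\Ph_b$. Hence $(\infty,b)$ is admissible.

In (ii) and (iii), letting $|z|\to\infty$ in \eqref{eq:wh} gives $\delta_+\delta_-=\sigma^2/2$. We normalize so that $\delta_+=1$. A subordinator with drift $\delta_-$ spends at most the time $|A|/\delta_-$ in a set $A$, so $U_-(dr)\leq dr/\delta_-$. By \eqref{eq:vig}, $\mu_+$ has a density $m$ with
\begin{equation}\label{eq:m}
m(y)\leq\frac{2}{\sigma^2}\overline\Pi_+(y).
\end{equation}
By \eqref{eq:ext}, $\phi_+(-\gamma)=0$. Below, $f_c$ is the function \eqref{eq:fc} for $\theta=\phi_+$.

\smallskip\noindent\emph{Proof of (ii).} Since $\phi_+(0)=\gamma+\int_0^\infty(e^{\gamma x}-1)m(x)dx$,
\[
e^{ay}f_a(y)=a-\gamma+\int_0^\infty\big(e^{ax}\Id{x\leq y}-e^{\gamma x}\big)m(x)dx\geq a-\gamma-\int_y^\infty e^{ax}m(x)dx.
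\]
Together with \eqref{eq:m} and an integration by parts, this gives
\begin{align*}
e^{ay}\big(m(y)-af_a(y)\big)&\leq\frac{2}{\sigma^2}\Big(e^{ay}\overline\Pi_+(y)+a\int_y^\infty e^{ax}\overline\Pi_+(x)dx\Big)-a(a-\gamma)\\
&=\frac{2}{\sigma^2}\int_{(y,\infty)}e^{ax}\Pi(dx)-a(a-\gamma)\leq0.
\end{align*}
By Lemma \ref{lem:div}(a), the pair $(a,0)$ is admissible.

\smallskip\noindent\emph{Proof of (iii).} By Theorem \ref{thm}(3) with $b=0$, it suffices to write $\phi_+$ as a product of two elements of $\B_0$. From \eqref{eq:div} and \eqref{eq:fc2},
\[
\phi_+(s)=(s+\gamma)\big(1+\widehat w(s+\gamma)\big),\qquad w(y)=\int_y^\infty e^{\gamma x}m(x)dx.
\]
Put $N(dx)=2\sigma^{-2}e^{\gamma x}\Pi_+(dx)$ and $M=\int x^2N(dx)$, so that $M\leq1/(12\pi)$. By \eqref{eq:m},
\begin{equation}\label{eq:w}
0\leq-w'\leq\overline N,\qquad w(y)\leq\int(x-y)^+N(dx),\qquad\|w\|_1\leq M/2.
\end{equation}
We absorb the irregularities of $w$ into the smooth function
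\[
h(y)=12\int_0^\infty x\,\kappa(y/x)N(dx),\qquad\kappa(t)=\frac{1}{\sqrt t\,(1+t)}.
\]
It is completely monotone, and $\|h\|_1=12\pi M\leq1$. Since $\sqrt t\,\kappa(t)$ decreases and $\kappa(t/2)\leq3\kappa(t)$,
\begin{equation}\label{eq:h}
yh'(y)\leq-h(y)/2,\qquad h(y/2)\leq3h(y).
\end{equation}

The function $1-\widehat h$ is a non-zero complete Bernstein function, that is, its L\'evy density is completely monotone. By \cite[Proposition 7.1]{SSV}, the same is true of $s/(1-\widehat h(s))$. Therefore
\[
\theta_1(s)=\frac{s+\gamma}{1-\widehat h(s+\gamma)}\in\B_0.
\]
The other factor is
\[
\theta_2(s)=\frac{\phi_+(s)}{\theta_1(s)}=1-\widehat F(s+\gamma),\qquad F=h-w+w*h.
\]
We claim that $F$ is non-increasing. Being integrable, it is then non-negative. Since $\theta_2(0)>0$, it follows that $\theta_2\in\B_0$, with L\'evy density $e^{-\gamma y}F(y)$.

To prove the claim, note that $(w*h)(y)/y=\int_0^1w(yu)h(y(1-u))du$ is non-increasing. Hence $y(w*h)'\leq w*h$ in the sense of distributions. Cutting the convolution at $y/2$ and using \eqref{eq:w} and \eqref{eq:h},
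\[
(w*h)(y)\leq w(y/2)\|h\|_1+h(y/2)\|w\|_1\leq w(y/2)+h(y)/4.
\]
Next, $t\Id{t<1}+(1-t/2)^+\leq3\kappa(t)$ for all $t>0$. Indeed, on $(0,1)$ the left side is at most $3/2$ and $\kappa\geq1/2$, while on $[1,2]$ the left side is at most $1/2$ and $3\kappa\geq1/\sqrt2$. With $t=y/x$, \eqref{eq:w} therefore gives
\[
y\overline N(y)+w(y/2)\leq3\int x\,\kappa(y/x)N(dx)=h(y)/4.
\]
Altogether,
\[
yF'(y)\leq yh'(y)+y\overline N(y)+(w*h)(y)\leq\Big(-\frac12+\frac14+\frac14\Big)h(y)=0.
\]

\smallskip\noindent\emph{Proof of (iv).} Since $\E[\xi_1^+]<\infty$, the condition $\Psi_q\in\Nc$ does not depend on $\sigma$. The function $\Psi_q$ is continuous on $[0,\varepsilon]$. By \eqref{eq:ext} it is negative immediately to the right of $0$. For each fixed $s\in(0,\varepsilon)$ we have $\Psi_q(s)>0$ once $\sigma$ is large. So the root $\gamma$ exists for large $\sigma$ and tends to $0$. The integral in (iii) then stays bounded. If $\Pi_+$ is finite, the inequality in (ii) holds with $a=\varepsilon$ for large $\sigma$.\qed

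\subsection{Proof of Corollary \ref{cor:no}}
We pass to a representation in which products of Bernstein functions become sums. Let $\theta\in\B$ with $k=\theta(0)>0$, and let $T$ be the subordinator with exponent $\theta-k$. Frullani's integral gives
\[
\log\frac{\theta(s)}{k}=\int_0^\infty(1-e^{-sy})H_\theta(dy),\qquad H_\theta(dy)=\int_0^\infty e^{-kt}\P(T_t\in dy)\frac{dt}{t},\quad y>0.
\]
By Fristedt's formula \cite[Corollary VI.10]{Be}, the measure $H=H_{\phi_+}$ is also given by
\begin{equation}\label{eq:H}
H(dy)=\int_0^\infty e^{-qt}\P(\xi_t\in dy)\frac{dt}{t},\qquad y>0.
\end{equation}
If $\phi_+=\prod\theta_i$, then $H=\sum H_{\theta_i}$ by uniqueness of the L\'evy measure. The point of the next lemma is that its bound does not depend on the number of factors. We write $\|f\|_{C^j}$ for the sum of the supremum norms of $f,f',\dots,f^{(j)}$.

\begin{lemma}\label{lem:large}
For every compact $K\subset(0,\infty)$ there is a constant $C$, depending only on $K$ and $\xi$, with the following property. If $q\geq1$, $b<\infty$ and $\phi_+$ is a finite product of elements of $\B_b$, then every test function $f$ supported in $K$ satisfies
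\begin{equation}\label{eq:large}
\int(f'+bf)d\Pi\geq-C(1+b)\|f\|_{C^5}\,q^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $K\subset(6\eta,\infty)$ and put $g=f'+bf$. First consider one factor $\theta\in\B_b$, written as in \eqref{eq:bf}, with $k>0$. Put
\[
\lambda=\overline\nu(\eta),\qquad r=\frac1\eta\Big(\delta+\int(y\wedge\eta)\nu(dy)\Big).
\]
Let $T^0$ be $T$ with its jumps larger than $\eta$ removed, and let $J_t$ be the number of such jumps up to time $t$. Markov's inequality gives $\P(T^0_t>\eta)\leq rt$. The jumps of $T^0$ are at most $\eta$, so the strong Markov property gives $\P(T^0_t>5\eta)\leq(rt)^3$.

Condition on $T^0_t=x\leq5\eta$. Then $f(x+\cdot)$ is supported in $(\eta,\infty)$. So the event $\{J_t=0\}$ contributes nothing to the mean of $g(T_t)$, and $\{J_t=1\}$ contributes
\[
te^{-\lambda t}\int_0^\infty g(x+y)\nu(dy),
\]
which is non-negative by \eqref{eq:test}. Since $\P(J_t\geq2)\leq(\lambda t)^2/2$, we obtain
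\[
\E[g(T_t)]\geq-\|g\|_\infty\big((rt)^3+(\lambda t)^2/2\big),
\]
and hence
\begin{equation}\label{eq:one}
\int g\,dH_\theta\geq-\|g\|_\infty\Big(2\Big(\frac rk\Big)^3+\frac12\Big(\frac\lambda k\Big)^2\Big).
\end{equation}
Moreover, $1-e^{-u}\geq(u\wedge1)/2$ and $\P(T_t>\eta)\geq1-e^{-\lambda t}$. Therefore
\begin{equation}\label{eq:rl}
\frac rk\leq2\Big(\frac{\theta(1/\eta)}{k}-1\Big),\qquad\frac\lambda k\leq e^{\overline H_\theta(\eta)}-1.
\end{equation}

We now sum over the factors $\theta_i$ of $\phi_+$. Let $L$ be the generator of $\xi$. Dynkin's formula, applied to a smooth bounded majorant of $x^2\wedge1$ which vanishes at $0$ and has bounded derivatives, gives $\E[\xi_t^2\wedge1]\leq Ct$. Thus $\P(\xi_t>\eta)\leq Ct$ and $\E[|\xi_t|\wedge1]\leq C\sqrt t$. By \eqref{eq:H},
\[
\overline H(\eta)\leq Cq^{-1},\qquad\log\frac{\phi_+(1/\eta)}{\phi_+(0)}\leq Cq^{-1/2}.
\]
For numbers $x_i\geq1$ we have $\sum(x_i-1)\leq\prod x_i-1$. Hence \eqref{eq:rl} gives $\sum r_i/k_i\leq Cq^{-1/2}$ and $\sum\lambda_i/k_i\leq Cq^{-1}$. Summing \eqref{eq:one}, we conclude that
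\begin{equation}\label{eq:sum}
\int g\,dH\geq-C\|g\|_\infty\,q^{-3/2}.
\end{equation}

Finally, $g(0)=0$ and $Lg(0)=\int g\,d\Pi$, so
\[
\Big|\E[g(\xi_t)]-t\int g\,d\Pi\Big|\leq\frac{t^2}{2}\|L^2g\|_\infty\leq Ct^2\|g\|_{C^4}.
\]
By \eqref{eq:H}, $|q\int g\,dH-\int g\,d\Pi|\leq C\|g\|_{C^4}/q$. Together with \eqref{eq:sum} this proves \eqref{eq:large}.
\end{proof}

\noindent\emph{Proof of (ii) and (iii).} Suppose that a factorization as in (ii) exists along a sequence $q\to\infty$. By \eqref{eq:ladders} and \eqref{eq:unkilled}, Lemma \ref{lem:large} applies along this sequence with $b=0$. In the limit, \eqref{eq:test} gives $\Pi_+\in\Ph$. For (iii), note that $b_q\leq\beta$ for every $q$. If $\I_{\Psi_q}$ splits along a sequence $q\to\infty$, then Theorem \ref{thm}(3) allows us to use the lemma with $b=\beta$, and we get $\Pi_+\in\Ph_\beta$.

\smallskip\noindent\emph{Proof of (i).} We indicate the killing rate by a superscript. For $0<p<q$, Fristedt's formula gives, with a constant $C>0$,
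\[
\frac{\phi_-^q(s)}{\phi_-^p(s)}=Ce^{\widehat\rho(s)},\qquad\rho(dx)=\int_0^\infty(e^{-pt}-e^{-qt})\P(-\xi_t\in dx)\frac{dt}{t},\quad x\geq0.
\]
So $U^p_-=U^q_-*R$ for the positive measure $R=C\sum_{j\geq0}\rho^{*j}/j!$. By \eqref{eq:vig},
\[
\mu_+^p(A)=\int\mu_+^q(A+r)R(dr).
\]
Hence $\mu_+^q\in\Ph$ implies $\mu_+^p\in\Ph$.

Next, $\phi_-^q(0)U^q_-$ is the law of $Y_q=-\inf_{t<\e_q}\xi_t$, which is weakly continuous in $q>0$. By \eqref{eq:test} and \eqref{eq:vig}, $\mu_+^q\in\Ph$ if and only if $\E[G_f(Y_q)]\geq0$ for all test functions $f$, where
\[
G_f(r)=\int f'(x-r)\Pi_+(dx),\qquad r\geq0.
\]
Each $G_f$ is bounded and continuous, so this condition defines a closed subset of $(0,\infty)$. This proves the existence of $q_*$. If $\Pi_+\in\Ph$, then $q_*=\infty$ by Corollary \ref{cor:yes}(i). Otherwise $q_*<\infty$ by (ii).

\smallskip\noindent\emph{Proof of (iv).} Choose $x>0$ with $\overline\Pi_-(x)>0$. For $b\geq0$, \eqref{eq:lk} gives
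\[
\Psi_q(-b)\geq\overline\Pi_-(x)(e^{bx}-1-bx)-C(1+b)-q.
\]
Hence $b_q$ is finite, and $b_q\leq C\log q$ for large $q$.

Suppose that $\I_{\Psi_q}$ splits for all large $q$, and fix a test function $\chi$. For large $t$ and any real $\alpha$, apply \eqref{eq:large} with $q=t^{10}$, $b=b_q$ and $f(y)=\chi(y)(1+\cos(ty+\alpha))$. As $\|f\|_{C^5}\leq Ct^5$, we get
\[
t\int\chi(y)\sin(ty+\alpha)\Pi(dy)\leq C\log t,
\]
uniformly in $\alpha$. So the Fourier transform of $\chi\Pi$ is square integrable, and $\chi\Pi$ has a density. Since $\chi$ is arbitrary, $\Pi_+$ is absolutely continuous. This proves the first claim.

For the second claim, let $\theta\in\B_b$ with $b<\infty$ and $\theta(0)>0$. Its L\'evy measure has a density, so the law of $T_t$ is absolutely continuous apart from a possible atom at $\delta t$. After integration in $t$, the measure $H_\theta$ on $(0,\infty)$ is absolutely continuous. If $\I_{\Psi_q}$ splits, the same is therefore true of $H$. But for a compound Poisson process \eqref{eq:H} gives $H\geq\Pi_+/(q+\Pi(\R))$, which is a contradiction.

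\smallskip\noindent\emph{Proof of (v).} By Theorem \ref{thm}(1), $\psi_1(z)\psi_2(z)=-z\Psi_0(z)$. Put $\omega=2\pi/\tau$. Since $\Psi_0(i\omega)=0$, we may assume that $\psi_1(i\omega)=0$. The process with exponent $\psi_1$ is then unkilled and lives on $\tau\mathbb{Z}$, so $\psi_1$ has period $i\omega$, as does $\Psi_0$. The zeros of $\psi_1$ on $i\R$ are isolated. If $\psi_1(it)\neq0$, then for all $j\in\mathbb{Z}$,
\[
0\geq\Re\psi_2\big(i(t+j\omega)\big)=(t+j\omega)\,\Re\Big(\frac{-i\Psi_0(it)}{\psi_1(it)}\Big).
\]
The last factor must vanish. Thus $\Re\psi_2=0$ on a dense subset of $i\R$, and hence on all of it. So $\psi_2$ is a pure drift and $\I_{\psi_2}$ is constant.\qed

\subsection{Some examples}
We start with a compound Poisson process with Gaussian jumps of mean $m>0$ and variance $v$, for which
\[
\Psi_q(z)=\lambda\big(e^{mz+vz^2/2}-1\big)-q.
\]
Here $\Pi_+\notin\Ph$, so \eqref{eq:old} fails for large $q$. For $b=m/v$, however, $\Pi_+\in\Ph_b$ and $\Psi_q(-b)=\lambda(e^{-m^2/(2v)}-1)-q<0$. By Corollary \ref{cor:yes}(i), the factorization \eqref{eq:new} holds with the pair $(\infty,m/v)$ for every $q>0$.

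Next, let $\xi$ drift to $-\infty$ and have the L\'evy measure $\Pi(dy)=(y+c)e^{-y}\Id{y>0}dy$, where $0\leq c<1$. Then $\phi_-$ is a multiple of $s+b_q$, and $\Psi_0(-b_q)=q$. By \eqref{eq:vig}, the density of $\mu_+$ is proportional to
\[
e^{-y}\Big(y+c+\frac{1}{1+b_q}\Big).
\]
It is non-increasing if and only if $b_q\leq c/(1-c)$, so that
\[
q_*=\Psi_0\Big(-\frac{c}{1-c}\Big).
\]
Varying $c$ and rescaling time produces every value in $[0,\infty)$. The example also shows that, for $q>0$, a spectrally positive process need not satisfy $\mu_+\in\Ph$. This property is used in the proof of Corollary 1.3(iii) of the arXiv version of \cite{PS12}, which therefore needs it as an assumption.

Finally, let $\sigma>0$ and $\Pi_-\neq0$, and suppose that the support of $\Pi_+$ has a largest point $x_0$ which is isolated. The measure $U_-$ has a continuous density $u\leq1/\delta_-$ with $u(0+)=1/\delta_-$, see \cite[Theorem III.5]{Be}. Since the descending ladder height process has jumps, $U_-([0,r])<r/\delta_-$ for all $r>0$. So $u$ is not non-decreasing on any interval $(0,r)$. By \eqref{eq:vig}, the density of $\mu_+$ just below $x_0$ is $\Pi(\{x_0\})u(x_0-y)$. Hence $\mu_+\notin\Ph$, and \eqref{eq:old} fails for every $q$ and every $\sigma>0$. Two instances show the roles of items (ii) and (iii) of Corollary \ref{cor:yes}.
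\begin{enumerate}
\item Let $\Pi_+$ be a single atom of mass $\lambda$ at $1$. If $\Psi_q(1)\geq0$, then $\gamma\leq1$. If also $\sigma^2\geq e^2\lambda$, then \eqref{eq:new} holds with the pair $(2,0)$.
\item Let $\Pi_+$ have a unit atom at each point $2^{-j}$, $j\geq0$, and let $q=0$ and $\E[\xi_1]<0$. For large $\sigma$, $\I_{\Psi_0}$ is a product of three one-sided functionals. It is not a product of two. Indeed, $b_0=0$, and we have just seen that $(\infty,0)$ is not admissible. By \eqref{eq:vig}, the density of $\mu_+$ tends to infinity at $0$, whereas $f_a$ is bounded above near $0$. So no pair $(a,0)$ with $a<\infty$ is admissible, by Lemma \ref{lem:div}(a). The remaining possibility is that both factors lack positive jumps, or both lack negative jumps. By \eqref{eq:ladders}, $\phi_+$ or $\phi_-$ would then be affine, which contradicts Lemma \ref{lem:vig}.
\end{enumerate}

\end{document}
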